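# The critical exponent for the wave equation with a defocusing Neumann boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the undamped wave equation in a bounded domain of $\mathbb R^3$ with boundary condition $\partial_{\mathbf n}u+|u|^{p-1}u=0$ and a force in $L^1_tL^2_x$. The problem is energy supercritical for $p>3$. We prove that in the ball it is globally well posed in the energy space, with unconditional uniqueness, for all $1<p<5$. For every $p>5$ and every smooth bounded domain we construct two finite energy solutions with the same data and the same force. The exponent $5$ is determined by waves which glide along the boundary.

*Mathematics Subject Classification:* 35L20, 35A02, 35L05.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^\infty$ boundary and outward normal $\mathbf n$. Let $p>1$, $f(u)=|u|^{p-1}u$ and $\Box=\partial_t^2-\Delta$. We consider real solutions of

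$$
\begin{cases}\Box u=F&\text{in }(0,T)\times\Omega,\\ \partial_{\mathbf n}u+f(u)=0&\text{on }(0,T)\times\partial\Omega,\\ (u,\partial_tu)|_{t=0}=(u_0,u_1),\end{cases}\tag{1.1}
$$

where $F\in L^1(0,T;L^2(\Omega))$. Smooth solutions satisfy

$$
E(t)=E(0)+\int_0^t\!\!\int_\Omega F\,\partial_tu,\qquad E=\frac12\int_\Omega|\nabla_{t,x}u|^2+\frac1{p+1}\int_{\partial\Omega}|u|^{p+1}.\tag{1.2}
$$

The energy space is $\mathcal H=\{(u_0,u_1)\in H^1\times L^2:\ u_0|_{\partial\Omega}\in L^{p+1}\}$. A *finite energy solution* is a function $u$ such that $(u,\partial_tu)$ is weakly continuous from $[0,T]$ to $\mathcal H$, takes the prescribed initial value, and satisfies

$$
\frac{d^2}{dt^2}\int_\Omega u\varphi+\int_\Omega\nabla u\cdot\nabla\varphi+\int_{\partial\Omega}f(u)\varphi=\int_\Omega F\varphi
$$

in $\mathcal D'(0,T)$ for all $\varphi\in C^\infty(\overline\Omega)$. For every $p$ and all data in $\mathcal H$, the Galerkin method [13] gives such a solution, with $\le$ in place of equality in (1.2). The question is whether it is unique.

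The scaling $u\mapsto L^{1/(p-1)}u(Lt,Lx)$ preserves the energy when $p=3$, so the problem is energy supercritical for $p>3$. We show that in the ball uniqueness nevertheless holds up to $p=5$, and that beyond this exponent it fails in every smooth bounded domain.

For an interior nonlinearity, global well-posedness in three-dimensional domains is known up to the energy critical power, by work of Burq, Lebeau and Planchon [5] and Burq and Planchon [6]. A boundary nonlinearity brings a further difficulty: the Neumann problem violates the uniform Lopatinski condition and loses derivatives. The loss was studied by Lasiecka and Triggiani [11] and determined for general smooth boundaries by Tataru [16].

The undamped semilinear Neumann problem was considered by Lasiecka and Stahel [10]. Bociu and Lasiecka [3, 4] proved uniqueness and well-posedness for a range of strong boundary sources, using nonlinear damping. For the undamped problem (1.1) in a bounded domain, we know of no published uniqueness theorem for general finite energy data with $p>3$, and of no published example of non-uniqueness.

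In a half-space, Lebeau and Schatzman [12] proved uniqueness for a unilateral boundary condition by observing that the symbol of the hyperbolic Dirichlet-to-Neumann operator has non-negative real part. This positivity is lost inside a convex domain, where rays return to the boundary after arbitrarily short times.

Our results are the following.

**Theorem 1.1.** *Let $\Omega$ be the unit ball and $1<p<5$. For every $T>0$, $(u_0,u_1)\in\mathcal H$ and $F\in L^1(0,T;L^2)$, problem (1.1) has exactly one finite energy solution. It satisfies (1.2), and $(u,\partial_tu)\in C([0,T];\mathcal H)$ depends continuously on $(u_0,u_1,F)$.*

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^3$ be any smooth bounded domain and $p>5$. There exist smooth data $(u_0,u_1)$ and $F\in L^1(0,1;L^2)$ for which (1.1) has two finite energy solutions on $[0,1]$ that differ at arbitrarily small times. Both are continuous in $\mathcal H$, are smooth on $(0,1]\times\overline\Omega$, and satisfy (1.2).*

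*Remark 1.3.* Theorem 1.1 assumes no smallness, symmetry, additional integrability or energy inequality.

*Remark 1.4.* In the ball, the two theorems settle uniqueness for every $p\ne5$. We do not treat $p=5$, and we prove uniqueness only in the ball. Theorem 1.2 uses a force, from the same class as in Theorem 1.1. We do not know whether one can take $F=0$.

*Remark 1.5.* The exponent can be guessed as follows. A gliding wave of frequency $\theta^{-3}$ occupies a box of size $\theta^3\times\theta^2\times\theta^2$ for a time $\theta$. At amplitude $A$ its energy is $A^2\theta$. The two terms of the boundary condition balance when $A^{p-1}=\theta^{-2}$. Such waves have small energy as $\theta\to0$ exactly when $p>5$.

For Theorem 1.1 we show that the positivity of [12] survives in the ball up to an error which is smoothing from $L^{q'}$ to $L^q$ when $q<6$. Applied to time differences of a solution, this gives additional boundary regularity. Applied to the difference of two solutions, it then gives uniqueness.

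For Theorem 1.2 we work near a gliding ray, which exists in every bounded domain, and transfer a multiply reflected wave from a Friedlander-type model [7]. Ivanovici [9] used such a transfer to disprove Strichartz estimates. Here it is carried out by the boundary layer expansion of diffraction theory [2]. The new ingredient is a boundary source whose own wave has the opposite sign wherever the source is active. As in Vishik [17] and Albritton, Brué and Colombo [1], the force is chosen to sustain an unstable background.

The paper is organized as follows. Section 2 reduces both theorems to linear statements, which are proved in Sections 3 and 4. The Appendix contains an estimate for a Riccati equation.

## 2. Reduction to two linear problems

The first linear statement concerns the unit ball $B$, with boundary $\mathbb S$. Call a real function $g$ on $\mathbb R\times\mathbb S$ *elementary* if it is a finite combination of spherical harmonics with compactly supported $L^2(\mathbb R_t)$ coefficients. Let $\mathcal Ng$ be the boundary trace of the solution of $\Box v=0$, $\partial_{\mathbf n}v=g$ which vanishes in the past.

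**Theorem 2.1.** *Let $2\le q<6$. There are $\delta\in(0,1)$ and $C$ such that every elementary $g$ supported in $0\le t\le 1/2$ satisfies*

$$
\iint e^{-4t}g\,\mathcal Ng\ \ge-C\,\mathcal Q(e^{-2t}g),\qquad \mathcal Q(g):=\int\langle\tau\rangle^{-\delta}\|\hat g(\tau)\|^2_{L^{q'}(\mathbb S)}\,d\tau .
$$

For the second statement, let $\Omega$ be arbitrary. At a boundary point farthest from the origin, the second fundamental form is positive definite. Take a boundary geodesic through this point, with arc length $\phi$ and normal curvature $\varkappa(\phi)$. By the scaling of (1.1) we may assume $\varkappa(0)=1$.

Let $(\phi,\vartheta)$ be Fermi coordinates on $\partial\Omega$ along the geodesic, and let $x$ be the distance to $\partial\Omega$. The principal part of $\Delta$ is $\partial_x^2+g^{11}\partial_\phi^2+2g^{12}\partial_\phi\partial_\vartheta+g^{22}\partial_\vartheta^2$, where

$$
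g^{11}=1+2\varkappa(\phi)x+O(x^2+\vartheta^2),\qquad g^{12}=O(x),\qquad g^{22}=1+O(x).
$$

Define the *coordinates of scale $\theta$ centered at $(t_*,\phi_*)$* by

$$
\phi=\phi_*+\theta Z,\quad t=t_*+\theta Z+\theta^3(S-Z/2),\quad\vartheta=\theta^2Y,\quad x=\theta^2X.\tag{2.1}
$$

Then $\partial_t=\theta^{-3}\partial_S$ and $\partial_\phi=-\theta^{-3}\partial_S+\theta^{-1}(\partial_Z+\frac12\partial_S)$. Hence, on compact sets,

$$
\theta^4\Box=\mathcal L_{\varkappa(\phi_*)}+O(\theta),\qquad \mathcal L_\varkappa=2\partial_S\partial_Z+\partial_S^2-\partial_X^2-\partial_Y^2-2\varkappa X\partial_S^2.\tag{2.2}
$$

**Theorem 2.2.** *Let $A>2$ and $\theta_n=n^{-A}$. There is a real $w\in C^\infty(\mathbb R\times\overline\Omega)$ which vanishes for $t\le0$, does not vanish identically on any interval $[0,T]$, and solves*

$$
\Box w=0,\qquad\partial_{\mathbf n}w+(1+b)w=0,\qquad b=\sum_{n\ge n_0}\theta_n^{-2}b_n.
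$$

*The functions $b_n\ge0$ are smooth. Their time supports are disjoint, lie in $t>0$, and tend to $0$. In coordinates of scale $\theta_n$ with suitable centers, they are supported in a fixed compact set and satisfy, uniformly in $n$,*

$$
|\partial^\alpha b_n|\le C_\epsilon b_n^{1-\epsilon}\qquad(|\alpha|\le2,\ 0<\epsilon<1).\tag{2.3}
$$

In the rest of this section we deduce the main theorems from these two.

### 2.1. Theorem 2.1 implies Theorem 1.1

Put $q=p+1<6$ and $\beta=(p-1)/(p+1)$. To a solution $u$ we associate the boundary function $W=|u|^{(p-1)/2}u$, so that $f(u)=|W|^\beta W$. For two values $u,\tilde u$,

$$
\begin{aligned}|W-\tilde W|^2&\le C(f(u)-f(\tilde u))(u-\tilde u),\\ |f(u)-f(\tilde u)|&\le C(|W|+|\tilde W|)^\beta|W-\tilde W|.\end{aligned}\tag{2.4}
$$

Extend $F$ by zero. Using the existence theorem, extend a given finite energy solution $u$ to a solution on $\mathbb R$ with bounded energy. Constants below may depend on this bound and on $F$.

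Write $\delta_hu=u(\cdot+h)-u$ for time differences, and set

$$
\mathcal X(T,h)=\sup_{|I|=T}\int_I\int_{\mathbb S}|\delta_hW|^2.
$$

We have $\mathcal X(T,h)\le CT$ and $\mathcal X(T',h)\le(1+T'/T)\mathcal X(T,h)$. Consider the property

$$
\mathcal X(T,h)\le C(h+Th^{1-\alpha})\qquad\text{for }T>0,\ 0<h\le1.\tag{$P_\alpha$}
$$

We first prove $(P_{1/3})$ and then improve it to $(P_0)$.

**Lemma 2.3.** *Property $(P_{1/3})$ holds. Moreover, let $0<h\le T\le1/6$, let $\chi(t)=\chi_1(t/T)$ with $\chi_1\in C_c^\infty(0,3)$ equal to $1$ on $[1,2]$, and let $g=\chi\,\delta_hf(u)$. Then*

$$
\mathcal X(T,h)\le Ch+C\sup\mathcal Q(e^{-2t}g),\tag{2.5}
$$

*where the supremum is over all time translates of $u$.*

*Proof.* The function $v=\chi\delta_hu$ satisfies $\partial_{\mathbf n}v=-g$ and

$$
\Box v=G:=\chi\delta_hF+2\chi'\delta_h\partial_tu+\chi''\delta_hu.
$$

By (2.4), it suffices to bound the boundary integral $\iint e^{-2\gamma t}gv$, where $\gamma=2$ or $\gamma=1/T$.

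We may assume that $g$ is elementary. Indeed, convolve in the angular variable with a non-negative zonal polynomial approximate identity. This is an average of rotations, so it commutes with the linear equation and increases none of the norms below. The integral converges in the limit because $g\in L^{q'}$ and $v\in L^q$ on the boundary.

Write $v=v_1-v_2$, where both terms vanish for $t\le0$ and

$$
\Box v_1=G,\quad\partial_{\mathbf n}v_1=0,\qquad\Box v_2=0,\quad\partial_{\mathbf n}v_2=g.
$$

We have $\|G\|_{L^1L^2}\le C$. Also $G=\partial_tG_1+G_2$, with

$$
G_1=\chi\int_t^{t+h}F+2\chi'\delta_hu,\qquad\|G_1\|_{L^1L^2}+T\|G_2\|_{L^1L^2}\le Ch.
$$

Duhamel's formula for $v_1$, and the obvious bounds for $v$, give

$$
\|\partial_tv_i(t)\|_2\le C,\qquad\|v_i(t)\|_2\le Ch(1+t/T),\qquad i=1,2.\tag{2.6}
$$

Green's formula reads

$$
\frac d{dt}\int_B(v_1\partial_tv_2-v_2\partial_tv_1)=\int_{\mathbb S}gv_1-\int_BGv_2.
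$$

Multiplying by $e^{-2\gamma t}$ and integrating over $[0,3T]$, we get $|\iint e^{-2\gamma t}gv_1|\le Ch$. Hence

$$
\iint e^{-2\gamma t}gv\le Ch-\iint e^{-2\gamma t}g\,\mathcal Ng.\tag{2.7}
$$

For $\gamma=2$, Theorem 2.1 gives (2.5).

To obtain $(P_{1/3})$, we claim that a solution of $(\Delta+z^2)U=0$ in $B$, with $z=\tau-i\gamma$, satisfies

$$
R:=-\operatorname{Re}\int_{\mathbb S}\partial_rU\,\overline U\le C(\gamma|\tau|+|\tau|^{4/3})\|U\|_2^2.\tag{2.8}
$$

We may assume that $U$ involves one spherical harmonic, of degree $\ell$, that $\|U\|_2=1$, and that $R>0$. With $D=\operatorname{Re}z^2-\ell(\ell+1)$,

$$
R=\operatorname{Re}z^2-\|\nabla U\|_2^2\le D-\|\partial_rU\|_2^2.
$$

The Rellich identity, with multiplier $r\partial_r\overline U$, gives

$$
2\sqrt D\,R\le\int_{\mathbb S}\big(|\partial_rU|^2+D|U|^2\big)\le3\tau^2+4\gamma|\tau|\sqrt D.
$$

Use the first inequality if $D\le|\tau|^{4/3}$ and the second otherwise. This proves (2.8).

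Now take $\gamma=1/T$ and $U=\hat v_2(\tau-i\gamma)$. By (2.6),

$$
\int\|U\|_2^2\,d\tau\le CTh^2,\qquad\int\tau^2\|U\|_2^2\,d\tau\le CT.
$$

Plancherel's theorem, (2.8) and Hölder's inequality bound the right side of (2.7) by $C(h+Th^{2/3})$. The remaining values of $T$ and $h$ follow from the two elementary properties of $\mathcal X$. ∎

For $T\le1/6$ put $T_k=2^{-k}T$. For a function $U$ on $I\times\mathbb S$, let $U_k^*(y)^2$ be the supremum of the means of $|U(\cdot,y)|^2$ over subintervals of $I$ of length $T_k$.

**Lemma 2.4.** *Assume $(P_\alpha)$ and take $I=[-T,5T]$. Then*

$$
\|W_k^*\|^2_{L^2(\mathbb S)}\le C(k+1)^2A_k,\qquad A_k:=1+TT_k^{-\alpha}.
$$

*Proof.* Partition $I$ into intervals $J$ of length $T_i$, and let $W_J$ be the mean of $W$ over $J$. Set

$$
o_i(y)^2=T_i^{-1}\sum_J\int_J|W-W_J|^2\,dt.
$$

Writing each variance as a double integral gives

$$
\|o_i\|_2^2\le T_i^{-1}\sup_{h\le T_i}\mathcal X(6T,h)\le CA_i.
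$$

The means over an interval of generation $i$ and over one of its halves differ by at most $\sqrt2\,o_i$. Therefore

$$
W_k^*\le C\sum_{|J|=T}|W_J|+C\sum_{i\le k}o_i.
$$

The first sum is bounded in $L^2(\mathbb S)$ by the energy. ∎

Let $\mathcal Q_0$ be the part of $\mathcal Q$ with $|\tau|\le2/T$. For $k\ge1$, let $\mathcal Q_k$ be the part with $1<T_k|\tau|\le2$.

**Lemma 2.5.** *If $\varphi$ is supported in $[-T,3T]\times\mathbb S$ and $|\varphi|\le U^\beta D$ there, then*

$$
\mathcal Q_k(\varphi)\le CT_k^\delta\,\|U_k^*\|_{L^2(\mathbb S)}^{2\beta}\|D\|^2_{L^2_{t,y}}.
$$

*Proof.* Fix $y$. Following Gallagher [8], convolve $\varphi$ with $T_k^{-1}1_{[0,T_k]}$ and apply Plancherel's theorem. This gives

$$
\int_{T_k|\tau|\le2}|\hat\varphi|^2d\tau\le\frac C{T_k}\sum_{|J|=T_k}\Big(\int_J|\varphi|\Big)^2\le C(U_k^*)^{2\beta}\int D^2dt.
$$

For $k\ge1$, conclude by Minkowski's inequality, using $q'\le2$, and Hölder's inequality, using $1/q'=\beta/2+1/2$.

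For $k=0$, the same Hölder inequality gives $\|\hat\varphi(\tau)\|_{q'}^2\le CT\|U_0^*\|_2^{2\beta}\|D\|_2^2$ for each $\tau$. Integrate this against $\langle\tau\rangle^{-\delta}$ over $|\tau|\le2/T$. ∎

**Proposition 2.6.** *Every finite energy solution satisfies $(P_0)$.*

*Proof.* Assume $(P_\alpha)$ for some $0<\alpha\le1/3$. We estimate $\varphi=e^{-2t}g$ in (2.5).

If $T_k\ge h$, apply Lemma 2.5 to $\varphi$, with $U=|W|+|W(\cdot+h)|$ and $D=C|\delta_hW|$.

If $T_k<h$, then $\mathcal Q_k(\varphi)\le C\mathcal Q_k(\delta_{T_k}\varphi)$. Apply Lemma 2.5 to $\delta_{T_k}\varphi$. Here $U$ is the sum of the translates of $|W|$ by $0,h,T_k,h+T_k$, and

$$
D=C\big(|\delta_{T_k}W|+|\delta_{T_k}W(\cdot+h)|+2^{-k}U\big),\qquad\|D\|_2^2\le CT_kA_k.
$$

With Lemma 2.4 we obtain

$$
\mathcal X(T,h)\le Ch+C\sum_{T_k\ge h}(k+1)^2T_k^\delta A_k\,\mathcal X(T,h)+C\sum_{T_k<h}(k+1)^2T_k^{1+\delta}A_k^2.
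$$

Let $\alpha'=\max(0,\alpha-\delta/4)$ and suppose $h\le T\le h^{\alpha'}$. Then

$$
A_k\le2T_k^{-\delta/4}\max(1,h/T_k)^{1/3},
$$

and consequently

$$
\mathcal X(T,h)\le Ch+CT^{\delta/2}\mathcal X(T,h).
$$

The left side is finite. So there is $T_*>0$ such that $\mathcal X(T,h)\le Ch$ when $h\le T_*$ and $T=\min(T_*,h^{\alpha'})$. Adding intervals gives $(P_{\alpha'})$. Starting from Lemma 2.3, we reach $(P_0)$ in finitely many steps. ∎

*End of the proof of Theorem 1.1.* Let $u,\tilde u$ have the same data and force, and put $g=1_{[0,T]}(f(u)-f(\tilde u))$. After angular smoothing, $u-\tilde u=-\mathcal Ng$ on $[0,T]\times\mathbb S$. Theorem 2.1, (2.4), Lemmas 2.4 and 2.5, and Proposition 2.6 give, with norms on $[0,T]\times\mathbb S$,

$$
\|W-\tilde W\|_2^2\le C\mathcal Q(e^{-2t}g)\le C\sum_k(k+1)^2T_k^\delta\,\|W-\tilde W\|_2^2\le CT^\delta\|W-\tilde W\|_2^2.
$$

For small $T$ it follows that $g=0$, so $u=\tilde u$ on $[0,T]$ by linear uniqueness. The constants are uniform under time translation, so the argument can be repeated.

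By uniqueness, the energy inequality holds from every initial time and in both time directions. This proves (1.2). Weak continuity, continuity of the energy and uniform convexity then give continuity in $\mathcal H$.

Finally, suppose that data and forces converge. By compactness and uniqueness, the corresponding solutions converge weakly in $\mathcal H$, uniformly in time. By (1.2), their energies converge along every convergent sequence of times. The convergence therefore holds in $C([0,T];\mathcal H)$. ∎

### 2.2. Theorem 2.2 implies Theorem 1.2

Let $e=\frac12-\frac2{p-1}$, which is positive since $p>5$. Choose $A>\max(2,1/e)$ and take $w,b$ from Theorem 2.2. Multiplying $w$ by a constant, we may make it as small as we wish on $[0,1]\times\overline\Omega$.

The implicit function theorem gives a smooth function $\Phi$ near $0$ with $\Phi(0)=1$ and $\int_0^1(\Phi(\xi)+s\xi)^{p-1}ds=1$. On the boundary define

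$$
\alpha=\Big(\frac{1+b}p\Big)^{1/(p-1)},\qquad U=\alpha\,\Phi(w/\alpha).
$$

Then

$$
f(U+w)-f(U)=(1+b)w=-\partial_{\mathbf n}w.\tag{2.9}
$$

Let $U^0$ be defined in the same way with $b=0$; it is smooth up to $t=0$. Write

$$
U=U^0+\sum U_n,\qquad f(U)=f(U^0)+\sum f_n,
$$

with $U_n$ and $f_n$ supported in $\operatorname{supp}b_n$. Put $B_n=\theta_n^{-2/(p-1)}$.

In the $n$-th coordinates, (2.3) bounds $\alpha$ and its derivatives of order at most two, on $\operatorname{supp}b_n$, by

$$
C\theta_n^{-4\epsilon}(1+\theta_n^{-2}b_n)^{\frac1{p-1}-2\epsilon}\le CB_n,
$$

where we choose $2\epsilon\le1/(p-1)$. Hence $\|U_n\|_{C^2}+\theta_n^2\|f_n\|_{C^2}\le CB_n$ in these coordinates.

Let $\rho$ be a cutoff equal to $1$ near $0$, with small support, and set

$$
u=(U^0+xf(U^0))\rho(x)+\sum_nu^n,\qquad u^n=(U_n+xf_n)\rho(x/\theta_n^2).
$$

Then $u=U$ and $\partial_{\mathbf n}u=-f(U)$ on the boundary. By (2.1) and (2.2),

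$$
|\nabla_{t,x}u^n|\le CB_n\theta_n^{-3},\qquad|\Box u^n|\le CB_n\theta_n^{-4}.
$$

The support of $u^n$ has duration $O(\theta_n)$. At each time it has volume $O(\theta_n^7)$ and boundary area $O(\theta_n^5)$. Therefore

$$
\|\nabla_{t,x}u^n\|_{L^\infty L^2}+\|\Box u^n\|_{L^1L^2}\le CB_n\theta_n^{1/2}=C\theta_n^e,\qquad\int_{\partial\Omega}|u^n|^{p+1}\le C\theta_n^{2e+2}.
$$

Since $\sum\theta_n^e<\infty$, we have $F:=\Box u\in L^1L^2$ and $(u,\partial_tu)\in C([0,1];\mathcal H)$, with smooth initial data. By (2.9), $u+w$ solves the same problem. Both solutions are smooth for $t>0$ and continuous in $\mathcal H$ at $t=0$, so both satisfy (1.2). ∎

## 3. Proof of Theorem 2.1

### 3.1. Separation of variables

Let $\Lambda=(-\Delta_{\mathbb S}+1/4)^{1/2}$, whose eigenvalues are $\nu=\ell+1/2$. Put $\mu=\nu^2-1/4$ and $x=1-r$. On one spherical harmonic, $V=rv$ solves

$$
\partial_t^2V-\partial_x^2V+\mu\,a(x)V=0,\qquad-(\partial_xV+V)|_{x=0}=g(t),\tag{3.1}
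$$

with $a=(1-x)^{-2}$. For $t\le1/2$ the solution is supported in $x\le1/2$. We may therefore redefine $a=4$ for $x\ge1/2$ and solve on the half-line.

We allow any $\nu\in\mathbb C$ in (3.1), and set

$$
\mathfrak q(\nu)=\int e^{-4t}g(t)V(t,0)\,dt.
$$

Let $\mathfrak q_0$ be the same expression for $a\equiv1$ and the boundary condition $-\partial_xV=g$.

Let $z=\tau-2i$. For real $\nu$, the spatial operator in (3.1) is bounded below by $-2$, so $z^2$ lies in its resolvent set. Let $U$ be the decaying solution of

$$
U''=\kappa^2U,\qquad\kappa(x)=(\mu a(x)-z^2)^{1/2},\quad\operatorname{Re}\kappa>0.
$$

Define

$$
M=-\frac{U'}U,\qquad N=\frac1{M(0)-1},\qquad N^0=\frac1{\kappa(0)},\qquad m_\tau(\nu)=N-N^0.
$$

By Plancherel's theorem, $\mathfrak q=\frac1{2\pi}\int N\,|\hat g(z)|^2d\tau$, and likewise for $\mathfrak q_0$ with $N^0$. Since $\operatorname{Re}N^0>0$, we have $\mathfrak q_0\ge0$ for real $\nu$.

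Picard iteration in the potential, using $a\le4$ and $t\le1/2$, shows that $\mathfrak q$ and $\mathfrak q_0$ are entire functions of $\nu$ bounded by $C\langle\nu\rangle^2e^{|\nu|}$. On the real axis they are polynomially bounded, by the energy inequality. By the Paley–Wiener theorem, their Fourier transforms are supported in $[-1,1]$.

Choose an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ near $[-1,1]$, and define $K$ by $\hat K=\chi$. Then

$$
\mathfrak q\ge\mathfrak q-\mathfrak q_0=K*(\mathfrak q-\mathfrak q_0).
$$

After summation over spherical harmonics, it remains to prove

$$
\|(K*m_\tau)(\Lambda)\|_{L^{q'}\to L^q}\le C\langle\tau\rangle^{-\delta}.\tag{3.2}
$$

By complex conjugation we may take $\tau\ge0$.

### 3.2. Estimates for the symbol

Fix a small $\epsilon>0$ and let $D_0=\tau^{1/3+\epsilon}$. The next lemma is proved in the Appendix.

**Lemma 3.1.** *Put $D=|\nu-\tau|$. We have $|m_\tau(\nu)|\le CD^{-2}$ in each of the following cases.*

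1. *The number $\nu\ge0$ is real, $\nu\notin[\tau/3,2\tau]$, and $\nu+\tau$ is large.*
2. *The number $\tau$ is large, $\tau/3\le\operatorname{Re}\nu\le2\tau$, $0\le\operatorname{Im}\nu\le\tau^{1/2}$ and $D\ge D_0$. In addition, either $\operatorname{Re}\nu\ge\tau$ or $\operatorname{Im}\nu\ge\tau^\epsilon(\tau/D)^{1/2}$.*

For large $\tau$, divide $[\tau/3,2\tau]$ into $J_*=[\tau-D_0,2\tau]$ and the $O(\log\tau)$ intervals

$$
J_D=[\tau-2D,\tau-D]\cap[\tau/3,\tau],\qquad D=2^jD_0,\quad j\ge0.
$$

For each of these intervals $J$, put

$$
L_J=\int_J|m_\tau|,\qquad B_J=\sup_{I\subset J\text{ interval}}\Big|\int_Im_\tau\Big|.
$$

**Proposition 3.2.** *We have $B_J\le C\tau^{-1/3+2\epsilon}$ and $\tau B_JL_J^2\le C\tau^{6\epsilon}$.*

*Proof.* In the region $0<\operatorname{Re}\nu<4\tau$, $\operatorname{Im}\nu>-1/8$, we have $\operatorname{Im}\kappa^2>0$ for all $x$. The identity

$$
M(x)|U(x)|^2=\int_x^\infty\big(|U'|^2+\kappa^2|U|^2\big)\tag{3.3}
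$$

gives $\operatorname{Im}M>0$. So $iN$ is holomorphic, with positive real part, in this region.

Let $J=J_D$ and $H=\tau^\epsilon(\tau/D)^{1/2}$, so that $1\le H\le D$. On $J+iH$, Lemma 3.1 gives $|m_\tau|\le CD^{-2}$ and hence $|N|\le C(\tau D)^{-1/2}$.

Apply the Schwarz lemma for functions of positive real part in discs of radius $H+1/8$ centered on this segment. We get

$$
|N(\nu+iy)|\le\frac{CH}{1+y}(\tau D)^{-1/2},\qquad\nu\in J,\quad0\le y\le H.\tag{3.4}
$$

The same bound holds for $N^0$. Cauchy's theorem on the rectangle $I+i[0,H]$ now gives

$$
B_J\le CD^{-1}+CH(\tau D)^{-1/2}\log\tau\le C\tau^{2\epsilon}/D.
$$

Next, $|N|^{1-\epsilon}\le C_\epsilon\operatorname{Re}(iN)^{1-\epsilon}$. Cauchy's theorem for $(iN)^{1-\epsilon}$ and (3.4) yield

$$
\int_J|N|^{1-\epsilon}\le CD(\tau D)^{-(1-\epsilon)/2}.
$$

Bounding the remaining factor $|N|^\epsilon$ by (3.4), we find $L_J\le C\tau^\epsilon(D/\tau)^{1/2}$. This proves the proposition for $J_D$.

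On $[\tau-D_0,\tau+D_0]$ the same argument for $\int|N|$ applies with $D=H=D_0$, while $\int|N^0|\le C(D_0/\tau)^{1/2}$ directly. On $[\tau+D_0,2\tau]$, Lemma 3.1 gives $\int|m_\tau|\le C/D_0$. Thus $B_{J_*}\le L_{J_*}\le C\tau^{-1/3+2\epsilon}$. ∎

### 3.3. End of the proof of Theorem 2.1

The function $m_\tau$ is even. For large $\tau$, its part with $|\nu|\notin[\tau/3,2\tau]$ is $O((1+\tau+|\nu|)^{-2})$. For bounded $\tau$, the whole function satisfies this bound, by Lemma 3.1 and continuity. Convolution with $K$ preserves the bound. Since $H^{2/3}(\mathbb S)\subset L^6$, these parts contribute $O(\langle\tau\rangle^{-2/3})$ to (3.2).

The contribution of $J\cup(-J)$ is

$$
\mathcal T_J=\frac1\pi\int_Jm_\tau(\nu)\int\chi(s)\cos(\nu s)\cos(s\Lambda)\,ds\,d\nu.
$$

We use the dyadic Stein–Tomas argument, as in the theory of spectral clusters [15]. Write $\chi=\sum\chi_\rho$ over dyadic $\rho\in[1/\tau,1]$. Here $\chi_\rho(s)=\chi(s/\rho)-\chi(2s/\rho)$, except that $\chi_\rho(s)=\chi(s/\rho)$ for the smallest $\rho$. We claim that the corresponding pieces satisfy

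$$
\|\mathcal T_{J,\rho}\|_{L^2\to L^2}\le CB_J\rho,\qquad\|\mathcal T_{J,\rho}\|_{L^1\to L^\infty}\le CL_J(\tau/\rho)^{1/2}.\tag{3.5}
$$

The first bound follows by integration by parts in $\nu$, since $\hat\chi_\rho$ has supremum and total variation $O(\rho)$.

For the smallest $\rho$, the second bound follows by summing the spectral expansion, since the $\ell$-th projector has kernel $O(1+\ell)$.

For the other $\rho$, we use Mehler's formula. For $0<s<\pi$, the kernel of $\sin(s\Lambda)/\Lambda$ at distance $d$ is

$$
k(s)=\frac1{2\pi}(2\cos d-2\cos s)^{-1/2}1_{s>d}.
$$

With $\Psi(s)=\chi_\rho(s)\cos(\nu s)$, it suffices to bound $\int_0^2\Psi'k\,ds$ by $C(\tau/\rho)^{1/2}$. We have $|\Psi|\le C$ and $|\Psi'|\le C\tau$. On the support, $k$ is decreasing for $s>d$ and is at most $C(\rho(s-d))^{-1/2}$. Integrate absolute values where $s\le d+1/\tau$, and use the second mean value theorem on the rest. This proves (3.5).

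Interpolation in (3.5) gives

$$
\|\mathcal T_{J,\rho}\|_{L^{6/5}\to L^6}\le C(\tau B_JL_J^2)^{1/3}\le C\tau^{2\epsilon}.
$$

The $L^2$ norm is at most $C\tau^{-1/3+2\epsilon}$, and there are $O(\log^2\tau)$ pieces. Interpolating once more and taking $\epsilon$ small proves (3.2) for any $0<\delta<1/q-1/6$. ∎

## 4. Proof of Theorem 2.2

We construct a boundary source $g$ such that the solution of

$$
\Box w=0,\qquad\partial_{\mathbf n}w+w=g,\qquad w=0\text{ in the past},\tag{4.1}
$$

does not vanish on the support of $g$ for $t>0$, and has the sign opposite to $g$ there. We then take $b=-g/w$.

### 4.1. A model operator

Consider the problem

$$
\mathcal L_\varkappa V=F\quad(X>0),\qquad-\partial_XV|_{X=0}=G,\tag{4.2}
$$

for functions which vanish when $Z$ is below a fixed number. Let $\hat V$ be the Fourier transform in $(S,Y)$, and set

$$
[V]_k(Z)=\sum_{|\alpha|\le k}\sup\,(|\sigma|+|\sigma|^{-1}+|\eta|+X)^k\,|\partial^\alpha\hat V(Z',\sigma,\eta,X)|.
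$$

The supremum is over $Z'\le Z$, $\sigma\ne0$, $\eta\in\mathbb R$ and $X\ge0$. Boundary norms are defined by omitting $X$. If $G\in C_c^\infty$ has $2k$ vanishing moments in $S$, then $[G]_k<\infty$.

**Lemma 4.1.** *For each $k$ there is $k'$ such that, uniformly for $\varkappa$ near $1$, the solution of (4.2) satisfies*

$$
[V]_k\le C\langle Z\rangle^{k'}\big([F]_{k'}+[G]_{k'}\big).
$$

*Proof.* The transformed equation is

$$
\big(2i\sigma\partial_Z+\eta^2-\sigma^2-\partial_X^2+2\varkappa\sigma^2X\big)\hat V=\hat F.
$$

Add $Xe^{-X}\hat G$ to $\hat V$ to make the boundary condition homogeneous. Remove $\eta^2-\sigma^2$ by a unimodular factor. Then dilate $X$ and $Z$ by powers of $|\sigma|$ and $\varkappa$. These operations and their inverses cost finitely many derivatives, weights and powers of $\langle Z\rangle$.

They lead to $\pm i\partial_ZV+HV=F$, where $H=-\partial_X^2+X$ has the Neumann condition and contains no parameter. Duhamel's formula bounds all derivatives in $(Z,\sigma,\eta)$ in $L^2_X$. Integration by parts gives

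$$
\|\langle X\rangle^{j+1}V\|_2\le C_j\|\langle X\rangle^jHV\|_2.
$$

Together with the equation, this yields the weights and derivatives in $X$ by induction. ∎

For $F=0$, write $\mathcal N_\varkappa G=V|_{X=0}$. We now compute the symbol of $\mathcal N_1$.

Let $-a_k$ be the zeros of $\mathrm{Ai}'$. By [14, §9.9],

$$
a_k^{3/2}=x_k-\frac7{32x_k}+O(x_k^{-3}),\qquad x_k=\frac{3\pi}8(4k-3).\tag{4.3}
$$

Put $\lambda=(2\sigma^2)^{1/3}$. The Neumann eigenfunctions of $-\partial_X^2+2\sigma^2X$ are $\mathrm{Ai}(\lambda X-a_k)$, with eigenvalues $\lambda^2a_k$. After normalization in $L^2$, their squared boundary values are $\lambda/a_k$.

Thus, for $\sigma>0$ and $\operatorname{Im}\omega<0$, the operator $\mathcal N_1$ multiplies $e^{i(\omega Z+\sigma S+\eta Y)}$ by

$$
\sum_{k\ge1}\frac1{2\omega_k(\sigma)}\,\frac1{E_k(\sigma)+\eta^2/(2\sigma)-\omega},\tag{4.4}
$$

where

$$
\omega_k(\sigma)=a_k(\sigma/2)^{1/3},\qquad E_k(\sigma)=\omega_k(\sigma)-\sigma/2.
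$$

The function $E_k$ is strictly concave, with its maximum at $\sigma_k=2(a_k/3)^{3/2}$. At that point,

$$
E_k(\sigma_k)=\sigma_k,\qquad2\omega_k(\sigma_k)=3\sigma_k,\qquad E_k''(\sigma_k)=-\frac1{3\sigma_k}.\tag{4.5}
$$

### 4.2. Construction in the model case

**Proposition 4.2.** *For every sufficiently large integer $N_0$ there are $P,\gamma>0$ and a real non-zero $G\in C_c^\infty(\mathbb R^3)$ with the following properties.*

1. *It is supported in $|Z|\le P/4$ and has $N_0$ vanishing moments in $S$.*
2. *It satisfies $|\partial^\alpha G|\le C_{\alpha,\epsilon}|G|^{1-\epsilon}$ for $0<\epsilon<1$.*
3. *The function*
$$
w_\infty=\sum_{j\ge0}e^{-\gamma Pj}(\mathcal N_1G)(Z+jP,S,Y)
$$
*has no zero on $\operatorname{supp}G$, and $Gw_\infty\le0$.*

*Proof.* Let $\psi(y)=c\,e^{-1/(1-y^2)}1_{|y|<1}$ have integral $1$, and let $\psi_s=s^{-1}\psi(\cdot/s)$. We shall choose, in this order, a small $\varepsilon$, a small $s$, a large integer $k_0$ and a large $R$. Put

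$$
\sigma_*=\sigma_{k_0},\qquad P=\frac{2\pi}{\sigma_*},\qquad\gamma=\frac{\varepsilon}{2\sigma_*R^2},
$$

and define

$$
\Psi(Z,S)=\psi_s(\sigma_*Z)\sum_{l=0}^{N_0}(-1)^l\binom{N_0}l\psi_s(\sigma_*S-l\pi),\qquad G=e^{\gamma Z}\Psi(Z,S)\,\psi(Y/R).
$$

We have

$$
\hat\Psi(\omega,\sigma)=\sigma_*^{-2}\,\hat\psi(s\omega/\sigma_*)\,\hat\psi(s\sigma/\sigma_*)\,(1-e^{-i\pi\sigma/\sigma_*})^{N_0}.
$$

Properties 1 and 2 follow.

On $\operatorname{supp}G$, the terms of $w_\infty$ with $j<0$ would vanish by causality. With $y=Y/R$, Poisson summation and (4.4) therefore give

$$
e^{-\gamma Z}w_\infty=\frac1{2\pi^2P}\operatorname{Re}\sum_{\omega\in\sigma_*\mathbb Z}\sum_k\int\!\!\int_0^\infty\frac{e^{i(\omega Z+\sigma S+\eta y)}\,\hat\Psi(\omega,\sigma)\,\hat\psi(\eta)}{2\omega_k(\sigma)\,(\Phi_k(\sigma)-\omega+i\gamma)}\,d\sigma\,d\eta,\tag{4.6}
$$

where $\Phi_k=E_k+\eta^2/(2R^2\sigma)$. We compute the limit of $R^{-1}$ times (4.6) as $R\to\infty$, with the other parameters fixed.

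*Domination.* If $\omega_k\ge2(|\omega|+\sigma)$, then $\Phi_k-\omega\ge\omega_k/2$. Since $\sum_k\omega_k^{-2}=C\sigma^{-2/3}$, this region contributes $O(1)$ to (4.6). In all cases the integrand is at most

$$
CR^2(1+|\omega|+\sigma)\,\omega_k^{-2}\,|\hat\Psi|\,|\hat\psi|.
$$

If $N_0\ge6$, the regions $\sigma\le R^{-1/2}$ and $|\eta|\ge R^{1/2}$ therefore also contribute $O(1)$.

Outside these last two regions, $|\Phi_k''|\ge\omega_k/(9\sigma^2)$ for large $R$. So, on each dyadic interval of $\sigma$,

$$
\int\frac{d\sigma}{|\Phi_k-\omega+i\gamma|}\le C\sigma(\gamma\omega_k)^{-1/2}.
$$

After division by $R$, each remaining dyadic piece is thus bounded by

$$
C\sigma\,\omega_k^{-2}(1+|\omega|+\sigma)^{-3}|\hat\psi(\eta)|.
$$

This is integrable in $\eta$, and summable over $k$, $\omega$ and dyadic $\sigma$. We may take the limit term by term.

*The limit.* If $E_k-\omega$ has no double zero on a closed dyadic interval, the corresponding $\sigma$ integral is $O(\log R)$ and contributes nothing.

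By (4.5), a double zero requires $\omega=\sigma=\sigma_k$. Hence $\sigma_k=m\sigma_*$ for an integer $m\ge1$. In this case set $\sigma=\sigma_k+\xi/R$, and use

$$
\int_{\mathbb R}\Big(\frac{\eta^2+im\varepsilon}{2\sigma_k}-\frac{\xi^2}{6\sigma_k}\Big)^{-1}d\xi=\frac{-i\pi\sqrt{12}\,\sigma_k}{(\eta^2+im\varepsilon)^{1/2}}.
$$

The factor $\hat\Psi(m\sigma_*,m\sigma_*)$ vanishes for even $m$. Let $\mathcal M$ be the set of odd integers of the form $\sigma_k/\sigma_*$; it contains $1$. Uniformly for $(Z,S)\in\operatorname{supp}\Psi$ and $|y|\le1$, we obtain

$$
R^{-1}e^{-\gamma Z}w_\infty\longrightarrow c_*\sum_{m\in\mathcal M}\hat\psi(sm)^2\operatorname{Re}\big(e^{im\sigma_*(Z+S)}I(y,m\varepsilon)\big),\tag{4.7}
$$

where $c_*>0$ and

$$
I(y,\varepsilon)=-i\int\cos(\eta y)\,\hat\psi(\eta)\,(\eta^2+i\varepsilon)^{-1/2}\,d\eta.
$$

*Choice of the parameters.* The function $-\operatorname{Im}(\eta^2+i\varepsilon)^{-1/2}$ is positive and integrable. By scaling, it is a fixed multiple of an approximate identity as $\varepsilon\to0$. We can therefore fix $\varepsilon$ so that

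$$
\operatorname{Re}I(y,\varepsilon)\le-2c_0<0\qquad(|y|\le1).
$$

Also $|I(y,m\varepsilon)|\le C_\varepsilon$ for all $m\ge1$.

On the $l$-th bump of $\Psi$ we have $|\sigma_*(Z+S)-l\pi|\le2s$. Fix $s$ so small that the term $m=1$ of the sum in (4.7), multiplied by $(-1)^l$, is at most $-c_0$ there. Then fix $m_0$ such that

$$
C_\varepsilon\sum_{m>m_0}\hat\psi(sm)^2<c_0/2.
$$

We claim that, for large $k_0$, the set $\mathcal M$ contains no integer in $[2,m_0]$. Suppose $a_k^{3/2}=ma_{k_0}^{3/2}$ for such an $m$. By (4.3), $x_k-mx_{k_0}=O(1/k_0)$. This number is an integer multiple of $3\pi/8$, so it is zero. The second term of (4.3) then gives $m-1/m=O(k_0^{-2})$, which is impossible.

For such a $k_0$, the limit (4.7), multiplied by $(-1)^l$, is at most $-c_*c_0/2$ on the $l$-th bump. Taking $R$ large gives property 3. ∎

### 4.3. Approximate solutions in the general case

We use the standard energy and elliptic estimates for the Robin problem. For each $k$ there is $k'$ such that, on bounded time intervals, smooth functions vanishing in the past satisfy

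$$
\|v\|_{C^k(t\le t_1)}\le C\big(\|\Box v\|_{C^{k'}(t\le t_1)}+\|\partial_{\mathbf n}v+v\|_{C^{k'}(t\le t_1)}\big).\tag{4.8}
$$

**Lemma 4.3.** *There is $N_0$ with the following property. Let $G\in C_c^\infty$ have $N_0$ vanishing moments in $S$. For small $\theta$ and $\phi_*$, let $w_\theta$ solve (4.1) with $g=\theta^{-2}G(Z,S,Y)$ in the coordinates (2.1). Then, in these coordinates, on the boundary region $|Z|,|S|,|Y|\le|\log\theta|^3$,*

$$
\|w_\theta-\mathcal N_1G\|_{C^2}\le C(\theta+|\phi_*|)\,|\log\theta|^C.
$$

*Proof.* Let $\varkappa=\varkappa(\phi_*)$. Taylor's formula refines (2.2) to

$$
\theta^4\Box=\mathcal L_\varkappa+\sum_{1\le i<J}\theta^i\mathcal L^{(i)}+\theta^J\mathcal L'.
$$

The operators $\mathcal L^{(i)}$ have polynomial coefficients. Within the coordinate chart, the coefficients of $\mathcal L'$ and their derivatives are polynomially bounded, uniformly in $\theta$. The boundary condition is $(-\partial_X+\theta^2)w_\theta=G$.

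Let $V_0$ solve (4.2) with $F=0$. For $1\le j<J$, with $V_{-1}=0$, solve

$$
\mathcal L_\varkappa V_j=-\sum_{i=1}^j\mathcal L^{(i)}V_{j-i},\qquad\partial_XV_j=V_{j-2}\quad\text{at }X=0.
$$

Given $J$ and $k$, Lemma 4.1 shows that all $[V_j]_k$ grow at most polynomially in $Z$, provided $N_0$ is large. Thus the $V_j$ have any prescribed finite smoothness and polynomial decay in $(S,Y,X)$.

Multiply $\sum_{j<J}\theta^jV_j$ by a smooth cutoff in $\theta^{1/2}(S,Y,X)$ equal to $1$ near the origin. For $t\le t_*+2\theta|\log\theta|^3$, the result is supported in $|Z|\le3|\log\theta|^3$. There it satisfies the rescaled equation and boundary condition up to $O(\theta^{J-1})$, in the $C^{k'}$ norm required by (4.8) for $k=2$.

Returning to the original coordinates costs at most $\theta^{-3k'-4}$. Choose $J=3k'+6$, and then $N_0$. By (4.8),

$$
w_\theta-V_0=O(\theta|\log\theta|^C)
$$

in $C^2$ on the stated region.

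Finally, $\mathcal L_\varkappa-\mathcal L_1=2(1-\varkappa)X\partial_S^2$ and $\varkappa-1=O(|\phi_*|)$. So Lemma 4.1 bounds $\mathcal N_\varkappa G-\mathcal N_1G$ by $C|\phi_*||\log\theta|^C$ on the same region. ∎

### 4.4. End of the proof of Theorem 2.2

Take $N_0$ large enough for Lemma 4.3, and then $P,\gamma,G$ from Proposition 4.2. Put $\zeta=e^{-\gamma P}<1$ and

$$
\phi_n=P\sum_{m\ge n}\theta_m,\qquad t_n=\phi_n-\frac P2\sum_{m\ge n}\theta_m^3.
$$

Let $G_n$ be $G$ written in the coordinates of scale $\theta_n$ centered at $(t_n,\phi_n)$. For large $n$ it is supported in $|t-t_n|\le P\theta_n/3$. These intervals are disjoint and lie in $t>0$.

The series

$$
g=\sum_{n\ge n_0}\zeta^n\theta_n^{-2}G_n
$$

converges in $C^\infty$, since $\zeta^n$ decays exponentially and $\theta_n$ only polynomially. Let $w$ be the solution of (4.1). It is smooth and vanishes for $t\le0$.

Let $w^{(m)}$ be the solution with source $\theta_m^{-2}G_m$. By causality, on $\operatorname{supp}G_n$ we have

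$$
w_n:=\zeta^{-n}w=\sum_{j\ge0}\zeta^jw^{(n+j)}.
$$

By (4.8), $\|w^{(n+j)}\|_{C^2}\le C(n+j)^C$. Hence the sum of the terms with $j>\log^2n$ tends to zero in $C^2$.

For $j\le\log^2n$, the $(n+j)$-th coordinates $(Z',S',Y')$ are related to the $n$-th ones by $\theta_{n+j}^2Y'=\theta_n^2Y$ and

$$
\begin{aligned}\theta_{n+j}Z'&=\theta_nZ+P\sum_{i=0}^{j-1}\theta_{n+i},\\ \theta_{n+j}^3(S'-Z'/2)&=\theta_n^3(S-Z/2)-\frac P2\sum_{i=0}^{j-1}\theta_{n+i}^3.\end{aligned}
$$

On compact sets this affine map equals $(Z+jP,S,Y)+O((1+j)^2/n)$. Lemma 4.3 therefore shows that

$$
w_n\longrightarrow w_\infty\qquad\text{in }C^2\text{ on }\operatorname{supp}G.
$$

The function $w_n$ does not depend on $n_0$. By Proposition 4.2, we may choose $n_0$ so that $|w_n|\ge c>0$ and $Gw_n\le0$ on $\operatorname{supp}G$ for all $n\ge n_0$.

Define $b_n=-G/w_n$ on $\operatorname{supp}G$, and $b_n=0$ elsewhere. These functions are smooth and non-negative, and they satisfy (2.3). By construction $g=-bw$, so

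$$
\partial_{\mathbf n}w+(1+b)w=0.
$$

Finally, $w$ is non-zero on each $\operatorname{supp}G_n$, hence at arbitrarily small positive times. ∎

## 5. Appendix

We prove Lemma 3.1. Put

$$
\mathcal R=\frac{M-\kappa}{M+\kappa},\qquad b=\frac{\kappa'}{2\kappa}=\frac{\mu a'}{4\kappa^2}.
$$

The Riccati equation $M'=M^2-\kappa^2$ becomes $\mathcal R'=2\kappa\mathcal R-b(1-\mathcal R^2)$. For $0\le x\le x_1\le1/2$, it follows that

$$
\mathcal R(x)=e^{-2\int_x^{x_1}\kappa}\,\mathcal R(x_1)+\int_x^{x_1}e^{-2\int_x^y\kappa}\,b(y)\big(1-\mathcal R(y)^2\big)\,dy.\tag{5.1}
$$

Since $\operatorname{Re}\kappa>0$, integration by parts gives

$$
\Big|\int_x^{x_1}e^{-2\int_x^y\kappa}\,b\,dy\Big|\le\sup_{[0,x_1]}|b/\kappa|+\int_0^{x_1}|(b/\kappa)'|.\tag{5.2}
$$

*Case 1.* Here $|\kappa|\simeq\tau+\nu\simeq D$ and $|b|\le C$. Take $x_1=1/2$. Since $\kappa$ is constant for $x\ge1/2$, we have $\mathcal R(x_1)=0$. The right side of (5.2) is $O(1/D)$.

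As long as $|\mathcal R|\le1$, Gronwall's inequality in (5.1) gives $|\mathcal R|\le C/D$. For large $D$ this bound therefore holds down to $x=0$. Hence $M(0)-1=\kappa(0)+O(1)$, and $m_\tau=O(D^{-2})$.

*Case 2.* We have $0\le\arg\mu<\arg(-z^2)<\pi$, and $a$ is non-decreasing. So $\arg\kappa^2(x)$ is non-increasing. By (3.3), $0\le\arg M\le2\arg\kappa$. It follows that $\operatorname{Re}(M/\kappa)\ge0$, that is, $|\mathcal R|\le1$ everywhere.

Take $x_1=c_1D/\tau$ with a small fixed $c_1$, and put $Q=D^{3/2}\tau^{-1/2}\ge\tau^{3\epsilon/2}$. On $[0,x_1]$ we have

$$
|\kappa|\simeq(\tau D)^{1/2},\qquad|b|\le C\tau/D,
$$

and the right side of (5.2) is $O(1/Q)$.

We claim that on this interval

$$
\operatorname{Re}\kappa\ge\lambda:=c\,\tau^{1+\epsilon}/D.
$$

If $\operatorname{Im}\nu\ge\tau^\epsilon(\tau/D)^{1/2}$, this follows from $\operatorname{Re}\kappa\ge\operatorname{Im}\kappa^2/(2|\kappa|)$. If $\operatorname{Re}\nu\ge\tau$, then $\arg(\nu^2-\tau^2)\le3\pi/4$. For small $c_1$ this gives $\operatorname{Re}\kappa\ge c|\kappa|$, which implies the claim.

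For large $\tau$ we have $|b|\le\lambda$, so (5.1) gives

$$
|\mathcal R(x)|\le e^{-2\lambda(x_1-x)}+\frac CQ+\lambda\int_x^{x_1}e^{-2\lambda(y-x)}|\mathcal R(y)|\,dy.
$$

Since $\lambda x_1\simeq\tau^\epsilon$, Gronwall's inequality yields

$$
|\mathcal R(0)|\le e^{-\lambda x_1}+2C/Q\le C'/Q.
$$

As $|\kappa(0)|\ge cQ$, we conclude that $M(0)-1=\kappa(0)(1+O(1/Q))$. Thus

$$
|m_\tau|\le C(\tau D)^{-1/2}Q^{-1}=CD^{-2}.\qquad∎
$$

## References

[1] D. Albritton, E. Brué and M. Colombo. Non-uniqueness of Leray solutions of the forced Navier–Stokes equations. *Ann. of Math.* 196 (2022), 415–455.

[2] V. M. Babich and V. S. Buldyrev. *Short-Wavelength Diffraction Theory.* Springer, 1991.

[3] L. Bociu and I. Lasiecka. Uniqueness of weak solutions for the semilinear wave equations with supercritical boundary/interior sources and damping. *Discrete Contin. Dyn. Syst.* 22 (2008), 835–860.

[4] L. Bociu and I. Lasiecka. Local Hadamard well-posedness for nonlinear wave equations with supercritical sources and damping. *J. Differential Equations* 249 (2010), 654–683.

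[5] N. Burq, G. Lebeau and F. Planchon. Global existence for energy critical waves in 3-D domains. *J. Amer. Math. Soc.* 21 (2008), 831–845.

[6] N. Burq and F. Planchon. Global existence for energy critical waves in 3-D domains: Neumann boundary conditions. *Amer. J. Math.* 131 (2009), 1715–1742.

[7] F. G. Friedlander. The wave front set of the solution of a simple initial-boundary value problem with glancing rays. *Math. Proc. Cambridge Philos. Soc.* 79 (1976), 145–159.

[8] P. X. Gallagher. A large sieve density estimate near $\sigma=1$. *Invent. Math.* 11 (1970), 329–339.

[9] O. Ivanovici. Counterexamples to the Strichartz inequalities for the wave equation in domains II. arXiv:0903.0048.

[10] I. Lasiecka and A. Stahel. The wave equation with semilinear Neumann boundary conditions. *Nonlinear Anal.* 15 (1990), 39–58.

[11] I. Lasiecka and R. Triggiani. Trace regularity of the solutions of the wave equation with homogeneous Neumann boundary conditions and data supported away from the boundary. *J. Math. Anal. Appl.* 141 (1989), 49–71.

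[12] G. Lebeau and M. Schatzman. A wave problem in a half-space with a unilateral constraint at the boundary. *J. Differential Equations* 53 (1984), 309–361.

[13] J.-L. Lions. *Quelques méthodes de résolution des problèmes aux limites non linéaires.* Dunod, 1969.

[14] F. W. J. Olver et al., editors. *NIST Handbook of Mathematical Functions.* Cambridge University Press, 2010.

[15] C. D. Sogge. *Fourier Integrals in Classical Analysis.* Cambridge University Press, 1993.

[16] D. Tataru. On the regularity of boundary traces for the wave equation. *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 26 (1998), 185–206.

[17] M. Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I. arXiv:1805.09426.
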